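\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\NIP}{\operatorname{NIP}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\mathbb{G}}

\begin{document}

\title{Higher-arity strong honest definitions without NIP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tong proved that an $\NIP$ theory is strongly $k$-distal exactly when all of its formulas have $k$-strong honest definitions, and asked whether $\NIP$ can be dropped. We show that it cannot: for every $k\geq2$ there is a supersimple, finitely homogeneous counterexample. We also determine what survives in an arbitrary strongly $k$-distal theory: the definitions exist with logarithmically many parameters, and this is optimal; every $\phi$-type of a $k$-tuple over a finite set is isolated by boundedly many parameters, modulo the types of its $(k-1)$-subtuples. Each of these two existence statements characterizes strong $k$-distality.
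\end{abstract}
\maketitle

\section*{Introduction}

In a dense linear order, the position of a point relative to a finite set is fixed by its two neighbours in that set. Chernikov and Simon \cite{CS15} showed that this behaviour characterizes the distal theories of \cite{Sim13}: for each $\phi(x,y)$ there is $\theta(x,z)$ such that any $\phi$-type over a finite set is isolated by one instance of $\theta$ with parameters from the same set. These \emph{strong honest definitions} underlie the regularity and cutting lemmas for distal structures \cite{CS18,CGS20}. Their uniformity was obtained from the $(p,q)$-theorem of Alon--Kleitman \cite{AK92} and Matou\v{s}ek \cite{Mat04}, which applies because distal theories are $\NIP$.

Walker \cite{Wal23} extended distality to a hierarchy, the \emph{strongly $k$-distal} theories. From $k=2$ on, it contains theories with the independence property, such as that of the random graph. Tong \cite{Ton26} found the matching notion of a \emph{$k$-strong honest definition}. Given $a=(a_{1},\dots,a_{k})$ and a finite set $B$, one asks for a set $C\subseteq B$ of bounded size such that, for every $b\in B$, the truth value of $\phi(a,b)$ is forced by the type of $a$ over $C$ together with the types of the $(k-1)$-subtuples of $a$ over $Cb$. He proved that an $\NIP$ theory is strongly $k$-distal if and only if all formulas have such definitions, and derived a hypergraph regularity lemma. He then asked whether the characterization holds without $\NIP$ \cite[Problem 4.15]{Ton26}, pointing out that strongly $k$-distal theories are $k$-dependent and that this might be enough. Here we answer that question, and give a characterization valid in all theories.

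Section 1 contains the positive results. We show that in every strongly $k$-distal theory a set $C$ as above can be found with $|C|=O(\log|B|)$. We then show that $C$ can be kept \emph{bounded}, provided that the types of the $(k-1)$-subtuples are taken over $Cb$ and a bounded number of further elements of $B$, depending on $b$ (Theorem \ref{thm:two-step}). Either property is equivalent to strong $k$-distality (Theorem \ref{thm:char}). No VC-theory is involved. We use a leave-one-out argument like the one for inference dimension in \cite{KLMZ17}, and linear programming duality as in \cite{AK92,MY16}. The role of the $(p,q)$-theorem is taken over by a second application of the same argument, to the formulas produced by the first. The model for this is a fact about tournaments: dominating sets may have to be large, but some single vertex reaches all others in two steps \cite{Lan53,CL74}.

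In Section 2 we show that the answer to Tong's question is negative for every $k\geq2$. The counterexample is homogeneous in a finite relational language and supersimple of SU-rank $1$. It encodes domination in an arbitrary finite tournament, so a theorem of Erd\H{o}s \cite{Erd63} shows that logarithmically many parameters are necessary (Theorem \ref{thm:counter}). For $k\geq3$ this remains true when types are replaced by strong types.

\section*{Preliminaries}

\subsection{Strong $k$-distality}

Throughout, $T$ is a complete theory with monster model $\M$, and $k\geq1$. The letter $x$ stands for $(x_{1},\dots,x_{k})$, where each $x_{i}$ is a finite tuple of variables, and $x_{\neq i}$ is obtained from $x$ by omitting $x_{i}$. The same notation is used for tuples of elements. When a formula $\phi(x,y)$ is under discussion, $B,C,D$ denote sets of tuples of the sort of $y$. Logarithms are in base $2$.

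\begin{defn}[\cite{Wal23}]\label{def:sd}
Let $I+b+J$ be an indiscernible sequence, where $I$ and $J$ are non-empty, $I$ has no last element and $J$ has no first element. Let $A_{1},\dots,A_{k}$ be small sets with union $A$, and suppose that
\begin{enumerate}
\item[(i)] $I+J$ is indiscernible over $A$;
\item[(ii)] for each $i$, $I+b+J$ is indiscernible over $A_{\neq i}=\bigcup_{j\neq i}A_{j}$.
\end{enumerate}
$T$ is \emph{strongly $k$-distal} if in every such situation $I+b+J$ is indiscernible over $A$.
\end{defn}

For $k=1$ this is distality.

\begin{rem}\label{rem:reduce}
To verify the definition, it is enough to consider sequences of finite tuples and to deduce from (i) and (ii) that $b\equiv_{A}b'$ for $b'\in I+J$. Indeed, given finite increasing tuples $c$ from $I$ and $d$ from $J$, add their entries to every $A_{i}$ and keep only the part of the sequence strictly between $c$ and $d$. This preserves (i) and (ii), and the weaker conclusion then gives $cbd\equiv_{A}cb'd$ for every $b'$ in the remaining part.
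\end{rem}

\subsection{Boundaries and $k$-strong honest definitions}

The letter $\Delta$ denotes a finite set of formulas $\delta(x;y_{1},\dots,y_{s})$, where the $y_{j}$ are copies of $y$ and $s$ may vary. We write $\tp_{\Delta}(a/C)$ for the set of instances of these formulas and of their negations, with parameters from $C$, that hold of $a$. Its \emph{boundary} $\partial_{\Delta}(a/C)$ is the part coming from those $\delta\in\Delta$ in which at least one $x_{i}$ does not occur. Similarly, $\partial(a/C)=\bigcup_{i\leq k}\tp(a_{\neq i}/C)$. For $k=1$ the boundary carries no information.

\begin{defn}
We say that $C$ \emph{$\Delta$-decides} $\phi(a,b)$ if
\[
\tp_{\Delta}(a/C)\cup\partial_{\Delta}(a/Cb)\vdash\phi(x,b)\leftrightarrow\phi(a,b).
\]
For a set $\Phi$ of formulas, $C$ $\Delta$-decides $\Phi(a,b)$ if it $\Delta$-decides $\phi(a,b)$ for all $\phi\in\Phi$. A tuple $d\in B^{r}$ decides something if its set of entries does.
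\end{defn}

Deciding is preserved when $C$ or $\Delta$ is enlarged. Up to notation, the following is the definition from \cite{Ton26}.

\begin{defn}\label{def:shd}
Formulas $\psi_{0}(x,z)$ and $\psi_{i}(x_{\neq i},y,z)$, $1\leq i\leq k$, form a \emph{$k$-strong honest definition} for $\phi(x,y)$ if there is $N<\omega$ with the following property. For every $a$ and every finite $B$ with $|B|\geq2$ there are tuples $c_{1},\dots,c_{N}$ from $B$ such that for each $b\in B$, one of the formulas
\[
\psi_{0}(x,c_{j})\wedge\bigwedge_{i=1}^{k}\psi_{i}(x_{\neq i},b,c_{j})\qquad(j\leq N)
\]
holds of $a$ and implies $\phi(x,b)\leftrightarrow\phi(a,b)$.
\end{defn}

\begin{rem}\label{rem:shd}
If $\phi$ has such a definition, then there are $\Delta$ and $n$ such that for all $a$ and finite $B$ with $|B|\geq2$, some $C\subseteq B$ of size at most $n$ $\Delta$-decides $\phi(a,b)$ for all $b\in B$. Just let $\Delta$ consist of the $\psi_{i}$, and let $C$ collect the entries of the $c_{j}$. The converse also holds: the conjunction of $\tp_{\Delta}(a/C)\cup\partial_{\Delta}(a/Cb)$ has one of boundedly many shapes, and these can be listed by the index $j$ and coded by equalities between parameters.
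\end{rem}

\begin{fact}[{\cite[Theorem 4.12]{Ton26}}]\label{fac:tong}
An $\NIP$ theory is strongly $k$-distal if and only if every formula $\phi(x_{1},\dots,x_{k};y)$ has a $k$-strong honest definition.
\end{fact}

The case $k=1$ is due to Chernikov and Simon \cite{CS15}. Our proofs do not rely on this fact.

\subsection{Two combinatorial facts}

The first is a form of von Neumann's minimax theorem.

\begin{fact}\label{fac:minimax}
Let $U,V$ be finite non-empty sets, $R\subseteq U\times V$ and $\alpha\in[0,1]$. Suppose that for every probability measure $\mu$ on $V$ there is $u\in U$ with $\mu\{v:(u,v)\in R\}\geq\alpha$. Then there is a probability measure $\nu$ on $U$ with $\nu\{u:(u,v)\in R\}\geq\alpha$ for all $v\in V$.
\end{fact}

The second is Erd\H{o}s's solution of a problem of Sch\"utte.

\begin{fact}[\cite{Erd63}]\label{fac:erdos}
For every $n\geq1$ there is a tournament $(B,\to)$ on $4n^{2}2^{n}$ vertices such that for each $C\subseteq B$ with $|C|\leq n$, some $b\in B\setminus C$ satisfies $b\to c$ for all $c\in C$.
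\end{fact}

Indeed, a random tournament on $q=4n^{2}2^{n}$ vertices fails to have this property with probability at most $q^{n}(1-2^{-n})^{q-n}<1$.

\section{Uniform isolation modulo the boundary}

\subsection{Deciding most of a finite set}

We begin with a finitary form of Definition \ref{def:sd}.

\begin{lem}\label{lem:ramsey}
Let $T$ be strongly $k$-distal and let $\Phi$ be a finite set of formulas $\phi(x,y)$. There are $\Delta$ and $m\geq1$ such that for any $a$ and any $b_{1},\dots,b_{m}$, not necessarily distinct, there is $j\leq m$ for which $\{b_{l}:l\neq j\}$ $\Delta$-decides $\Phi(a,b_{j})$.
\end{lem}

\begin{proof}
Consider the following conditions on $a$ and a sequence $(a^{j},b_{j})_{j<\omega}$, imposed for every $j$:
\begin{enumerate}
\item[(a)] $a^{j}$ and $a$ have the same type over $\{b_{l}:l\neq j\}$;
\item[(b)] for each $i\leq k$, $a_{\neq i}^{j}$ and $a_{\neq i}$ have the same type over $\{b_{l}:l<\omega\}$;
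\item[(c)] $\phi(a^{j},b_{j})\leftrightarrow\neg\phi(a,b_{j})$ holds for some $\phi\in\Phi$.
\end{enumerate}
Suppose that the lemma fails. A finite part of these conditions involves finitely many formulas and indices, so it is satisfied by a counterexample for suitable $\Delta$ and $m$, with $a^{j}$ witnessing that $\Phi(a,b_{j})$ is not decided. By compactness, all of them can be satisfied together. By Ramsey's theorem and compactness, they are then satisfied by a sequence $(a^{j},b_{j})_{j\in\mathbb{Q}}$ which is indiscernible over $a$.

Put $I=(b_{j})_{j<0}$ and $J=(b_{j})_{j>0}$. By (a), $I+J$ is indiscernible over $a^{0}$. By (b), $I+b_{0}+J$ is indiscernible over $a_{\neq i}^{0}$ for each $i$. So $I+b_{0}+J$ is indiscernible over $a^{0}$, by strong $k$-distality. Hence for every $\phi\in\Phi$ the formulas
\[
\phi(a^{0},b_{0}),\quad\phi(a^{0},b_{1}),\quad\phi(a,b_{1}),\quad\phi(a,b_{0})
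\]
have the same truth value, contradicting (c).
\end{proof}

\begin{lem}\label{lem:net}
Let $T$ be strongly $k$-distal, $\Phi$ finite and $\varepsilon>0$. There are $\Delta$ and $r\geq1$ such that the following hold for every $a$ and every finite non-empty $B$.
\begin{enumerate}
\item For each probability measure $\mu$ on $B$ there is $d\in B^{r}$ with
\[
\mu\{b\in B:d\text{ $\Delta$-decides }\Phi(a,b)\}\geq1-\varepsilon.
\]
\item There is a probability measure $\nu$ on $B^{r}$ such that for each $b\in B$,
\[
\nu\{d\in B^{r}:d\text{ $\Delta$-decides }\Phi(a,b)\}\geq1-\varepsilon.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take $\Delta$ and $m$ from Lemma \ref{lem:ramsey}, and let $r=\lceil m/\varepsilon\rceil$. Given $b_{0},\dots,b_{r}\in B$, call an index $j$ \emph{bad} if $\{b_{l}:l\neq j\}$ does not $\Delta$-decide $\Phi(a,b_{j})$. There are fewer than $m$ bad indices. Otherwise we could apply Lemma \ref{lem:ramsey} to $m$ of the corresponding entries, and one of them would already be decided by the other $m-1$.

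Now draw $b_{0},\dots,b_{r}$ independently according to $\mu$. All indices are equally likely to be bad, so $0$ is bad with probability at most $m/(r+1)<\varepsilon$. By Fubini, some value $d$ of $(b_{1},\dots,b_{r})$ satisfies (1). Part (2) follows from (1) and Fact \ref{fac:minimax}.
\end{proof}

\begin{prop}\label{prop:log}
Let $T$ be strongly $k$-distal. For every $\phi(x,y)$ there are $\Delta$ and $r$ such that for any $a$ and finite non-empty $B$, there are $d_{1},\dots,d_{N}\in B^{r}$ with $N\leq1+\log|B|$ such that for each $b\in B$, some $d_{j}$ $\Delta$-decides $\phi(a,b)$.
\end{prop}

\begin{proof}
Use Lemma \ref{lem:net}(1) with $\Phi=\{\phi\}$ and $\varepsilon=1/2$. Having chosen $d_{1},\dots,d_{j}$, apply it to the uniform measure on the set of $b\in B$ that are still undecided. Each step removes at least half of this set.
\end{proof}

After the coding described in Remark \ref{rem:shd}, this is Definition \ref{def:shd} with $N=O(\log|B|)$ in place of a constant.

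\subsection{Deciding everything in two steps}

To decide $\phi(a,b)$ by means of a tuple $d$, we do not need $d$ to lie in $C$. It is enough that the $\Delta$-type of $a$ over $d$ is itself decided by $C$. By Lemma \ref{lem:net}(2) each $b$ has many such tuples $d$ to choose from, so $C$ only has to deal with most tuples.

\begin{thm}\label{thm:two-step}
Let $T$ be strongly $k$-distal. For every $\phi(x,y)$ there are $\Delta$ and $N<\omega$ with the following property. For any $a$ and finite $B$ there is $C\subseteq B$ with $|C|\leq N$ such that for each $b\in B$ there is $D\subseteq B$ with $|D|\leq N$ and
\[
\tp_{\Delta}(a/C)\cup\partial_{\Delta}(a/CDb)\vdash\phi(x,b)\leftrightarrow\phi(a,b).
\]
In particular, $\tp_{\Delta}(a/C)\cup\partial_{\Delta}(a/B)\vdash\tp_{\phi}(a/B)$.
\end{thm}

\begin{proof}
Let $\Delta_{0}$ and $r$ be given by Lemma \ref{lem:net} for $\{\phi\}$ and $\varepsilon=1/3$. Put $\bar{y}=(y_{1},\dots,y_{r})$ and
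\[
\Phi=\{\delta(x;y_{j_{1}},\dots,y_{j_{s}}):\delta\in\Delta_{0},\ 1\leq j_{1},\dots,j_{s}\leq r\},
\]
regarded as a finite set of formulas in $(x,\bar{y})$. For an $r$-tuple $d$, the truth values of the formulas in $\Phi(a,d)$ specify exactly $\tp_{\Delta_{0}}(a/d)$. Apply Lemma \ref{lem:net} again, to $\Phi$ and $\varepsilon=1/3$, with $\bar{y}$ in the role of $y$. This gives $\Delta_{1}$ and $r'$. The parameter variables of $\Delta_{1}$ are copies of $\bar{y}$, so we may also view them as lists of copies of $y$. Let $\Delta=\Delta_{0}\cup\Delta_{1}$ and $N=rr'$.

Let $a$ and $B$ be given; we may assume $B\neq\emptyset$. Part (2) of the first application yields a probability measure $\nu$ on $B^{r}$ such that, for each $b\in B$, the set
\[
X_{b}=\{d\in B^{r}:d\text{ $\Delta_{0}$-decides }\phi(a,b)\}
\]
has measure at least $2/3$. Part (1) of the second application, for the set $B^{r}$ and the measure $\nu$, yields $e\in(B^{r})^{r'}$ such that
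\[
Y=\{d\in B^{r}:e\text{ $\Delta_{1}$-decides }\Phi(a,d)\}
\]
has measure at least $2/3$. Let $C$ be the set of elements of $B$ occurring in $e$.

Given $b\in B$, pick $d\in X_{b}\cap Y$ and let $D$ be its set of entries. Then
\begin{align*}
\tp_{\Delta}(a/C)\cup\partial_{\Delta}(a/CD) & \vdash\tp_{\Delta_{0}}(a/D) &  & \text{since }d\in Y,\\
\tp_{\Delta_{0}}(a/D)\cup\partial_{\Delta_{0}}(a/Db) & \vdash\phi(x,b)\leftrightarrow\phi(a,b) &  & \text{since }d\in X_{b}.
\end{align*}
Composing the two implications gives the theorem.
\end{proof}

One consequence is that the Sauer--Shelah bound holds relative to the boundary, even though $\phi$ may have the independence property.

\begin{cor}
Let $T$ be strongly $k$-distal. For every $\phi(x,y)$ there are $\Delta$, $K$ and $N$ such that for each finite non-empty $B$, the tuples $a$ with a prescribed value of $\partial_{\Delta}(a/B)$ realize at most $K|B|^{N}$ $\phi$-types over $B$.
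\end{cor}

\begin{proof}
Such a type is determined by the set $C$ of Theorem \ref{thm:two-step} and by $\tp_{\Delta}(a/C)$, and there are boundedly many $\Delta$-types over a set of size at most $N$.
\end{proof}

\subsection{A characterization of strong $k$-distality}

\begin{thm}\label{thm:char}
For an arbitrary complete theory $T$ and $k\geq1$, the following are equivalent:
\begin{enumerate}
\item $T$ is strongly $k$-distal.
\item For each $\phi(x,y)$ there are $\Delta$ and $N$ such that for any $a$ and finite $B$, some $C\subseteq B$ with $|C|\leq N$ satisfies $\tp_{\Delta}(a/C)\cup\partial_{\Delta}(a/B)\vdash\tp_{\phi}(a/B)$.
\item For each $\phi(x,y)$ there are $\Delta$ and $K$ such that for any $a$ and finite $B$ with $|B|\geq2$, some $C\subseteq B$ with $|C|\leq K\log|B|$ $\Delta$-decides $\phi(a,b)$ for all $b\in B$.
\item For each $\phi(x,y)$ there is $n$ such that for any $a$ and $B$ with $|B|=n$, some $b\in B$ satisfies $\tp(a/B\setminus\{b\})\cup\partial(a/B)\vdash\phi(x,b)\leftrightarrow\phi(a,b)$.
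\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) is Theorem \ref{thm:two-step}, and (1)$\Rightarrow$(3) follows from Proposition \ref{prop:log}. Each of (2) and (3) implies (4): take $n$ so large that $C$ must be a proper subset of $B$, and choose $b\in B\setminus C$.

(4)$\Rightarrow$(1): Let $I+b+J$ and $A_{1},\dots,A_{k}$ satisfy (i) and (ii) of Definition \ref{def:sd}. We use Remark \ref{rem:reduce}. We may assume that the sequence is not constant, so its terms are pairwise distinct. Fix $\phi(x,y)$ and $a=(a_{1},\dots,a_{k})$ with $a_{i}$ from $A_{i}$. Let $n$ be as in (4), and take $b_{1}<\dots<b_{n}$ in $I$. For some $j$ we have
\[
\tp(a/\{b_{l}:l\neq j\})\cup\partial(a/b_{1}\dots b_{n})\vdash\phi(x,b_{j})\leftrightarrow\phi(a,b_{j}).
\]
Choose $e_{1}<\dots<e_{n}$ in $I+b+J$ with $e_{j}=b$. Let $\sigma$ be an automorphism sending each $b_{l}$ to $e_{l}$, and put $a'=\sigma(a)$. Then
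\[
\tp(a'/\{e_{l}:l\neq j\})\cup\partial(a'/e_{1}\dots e_{n})\vdash\phi(x,b)\leftrightarrow\phi(a',b).
\]
By (i), $(b_{l})_{l\neq j}\equiv_{a}(e_{l})_{l\neq j}$, so $a$ realizes $\tp(a'/\{e_{l}:l\neq j\})$. By (ii), $(b_{l})_{l\leq n}$ and $(e_{l})_{l\leq n}$ have the same type over each $a_{\neq i}$, so $a$ realizes $\partial(a'/e_{1}\dots e_{n})$. Hence $\phi(a,b)$ has the same truth value as $\phi(a',b)$, that is, as $\phi(a,b_{j})$. This shows that $b$ has the same type over $A$ as the terms of $I+J$.
\end{proof}

\begin{rem}
For $k=1$ the boundary disappears, and (1)$\Leftrightarrow$(2) is the theorem of Chernikov and Simon, obtained here without the $(p,q)$-theorem.

The argument also locates the use of $\NIP$ in Fact \ref{fac:tong}. For fixed $\Delta$ and $r$, the statement ``$d$ $\Delta$-decides $\phi(a,b)$'' is expressed by a formula $\theta(d;a,b)$. By Lemma \ref{lem:net}(2), the sets $\theta(B^{r};a,b)$, $b\in B$, are all large for one measure. If this single formula $\theta$ is $\NIP$, the $\varepsilon$-net theorem \cite{HW87} gives boundedly many tuples meeting all of them, and so a $k$-strong honest definition for $\phi$.
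\end{rem}

\section{A strongly $k$-distal theory without $k$-strong honest definitions}

\subsection{The construction}

Fix $k\geq2$. A \emph{flag} in a tournament is a pair $(u,H)$, where $H$ is a set of $k-1$ vertices and $u\notin H$ is a vertex with $u\to h$ for at least one $h\in H$. A \emph{coloured tournament} is a tournament in which every flag is given one of two colours. We regard it as a structure with the relation $\to$ and one $k$-ary relation.

The finite coloured tournaments form a Fra\"{\i}ss\'e class, since in an amalgam the missing edges and colours can be chosen arbitrarily. Let $G$ be its limit. Thus every finite coloured tournament extending a finite $F\subseteq G$ embeds in $G$ over $F$. We call this the \emph{extension property}.

In a coloured tournament, let $E(u,u',h_{1},\dots,h_{k-1})$ say that $(u,H)$ and $(u',H)$ are flags of the same colour, where $H=\{h_{1},\dots,h_{k-1}\}$. We abbreviate this to $E(u,u',H)$. \emph{Switching at $H$} means changing the colours of all flags with second component $H$. Two colourings of a finite tournament give the same relation $E$ if and only if they differ by switchings.

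Let $M_{k}=(G,\to,E)$ and $T_{k}=\Th(M_{k})$. As the monster model of $T_{k}$ we take the reduct of a monster model $\G$ of $\Th(G)$. So flags do have colours, although $T_{k}$ cannot name them. Types are computed in $T_{k}$, and those of $\G$ are called \emph{coloured types}.

For example, when $k=2$ we have a tournament in which the in-neighbours of each vertex are split into two unnamed classes.

\begin{lem}\label{lem:qe}
$M_{k}$ is homogeneous, so $T_{k}$ is $\omega$-categorical and eliminates quantifiers. Moreover, $T_{k}$ is supersimple of SU-rank $1$.
\end{lem}

\begin{proof}
Let $f:F\to F'$ be an isomorphism between finite substructures of $M_{k}$, and let $w\notin F$. Transport the coloured tournament on $Fw$ along $f$ to one on $F'w'$, where $w'$ is a new vertex. On $F'$, the transported colouring and the colouring inherited from $G$ give the same relation $E$, so they differ by switchings at certain subsets of $F'$. Perform these switchings in $F'w'$. The result embeds in $G$ over $F'$, and the embedding extends $f$ to $w$. Homogeneity follows by back-and-forth.

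For the last assertion, it is enough to show that no non-algebraic $1$-type $p(u,c_{0})$ over a finite tuple divides over $\emptyset$. Let $(c_{j})_{j<\omega}$ be indiscernible. By Ramsey's theorem and compactness, we may assume that it is indiscernible in $\G$. Extend $p$ to a complete coloured type $q(u,c_{0})$. Any two of the $c_{j}$ intersect in the same set, and the types $q(u,c_{j})$ agree over that set. So their union is consistent, by the extension property.
\end{proof}

\begin{prop}\label{prop:sd}
$T_{k}$ is strongly $k$-distal.
\end{prop}

\begin{proof}
Let $I+b+J$ and $A_{1},\dots,A_{k}$ satisfy (i) and (ii). By Remark \ref{rem:reduce}, Lemma \ref{lem:qe} and (i), it suffices to show that each atomic formula $\phi(y)$ over $A$ has the same truth value at $b$ as at some $b'\in I+J$. Any $k-1$ elements of $A$ lie in a common $A_{\neq i}$. Therefore:
\begin{equation}\tag{$*$}
I+b+J\text{ is indiscernible over every set of at most }k-1\text{ elements of }A.
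\end{equation}
As $k\geq2$, this takes care of $=$ and $\to$.

It remains to consider $E(u(y),u'(y),H(y))$, where each of the $k+1$ entries is either a coordinate of $y$ or a parameter from $A$. By the binary case, whether $(u(e),H(e))$ is a flag does not depend on $e\in I+b+J$, and the same goes for $u'$. So we may assume that both are always flags.

Case 1: the tuple $H=H(e)$ does not depend on $e$. We show that the colour of $(u(e),H)$ does not depend on $e$ either. This is clear if $u$ is a parameter. If $u$ is a coordinate, the formula $E(u(y),u(y'),H(y))$ has at most $k-1$ parameters, so by $(*)$ it has the same truth value on all increasing pairs. Among any three flags two have the same colour, so this value is ``true''. The same applies to $u'$. Hence $E(u(e),u'(e),H)$ does not depend on $e$.

Case 2: some entry $v(e)$ of $H(e)$ varies with $e$. Then $v$ is a coordinate of $y$, and its values along the sequence are pairwise distinct. Reversing the sequence if necessary, we may assume that $v(e)\to v(e')$ whenever $e<e'$. Choose $e_{0}<e_{1}<b'$ in $I$ and put $w=v(e_{0})$.

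Let $e\in\{b',b\}$. If $w$ were equal to an entry of $H(e)$, then by $(*)$ $v(e_{1})$ would be equal to the same entry, which is impossible. As $w\to v(e)$, the pair $(w,H(e))$ is a flag. Since there are only two colours,
\[
E(u(e),u'(e),H(e))\iff\bigl(E(u(e),w,H(e))\leftrightarrow E(u'(e),w,H(e))\bigr).
\]
The tuple $H(y)$ contains at most $k-2$ parameters, so each of the formulas $E(u(y),v(y'),H(y))$ and $E(u'(y),v(y'),H(y))$ has at most $k-1$. By $(*)$, each has the same truth value at $(y',y)=(e_{0},b')$ as at $(e_{0},b)$. Thus the right-hand side above is the same for $e=b'$ and $e=b$.
\end{proof}

\subsection{Logarithmically many parameters are needed}

In the last proof, an in-neighbour $w$ served to name one of the two colours at $H$. An indiscernible sequence always supplies such a vertex, because it is a transitive tournament. A small subset of an arbitrary tournament need not do so.

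From now on $x_{1},\dots,x_{k},y$ are single variables, and
\[
\phi(x_{1},\dots,x_{k};y)=E(x_{1},x_{2},x_{3},\dots,x_{k},y).
\]

\begin{thm}\label{thm:counter}
For every $n\geq1$ there are a tuple $a$ and a set $B$ of size $4n^{2}2^{n}$ in $M_{k}$ with the following property. For each $C\subseteq B$ with $|C|\leq n$ there are $b\in B$ and $a'$ such that
\[
a'\equiv_{C}a,\qquad a'_{\neq i}\equiv_{Cb}a_{\neq i}\ \text{ for all }i\leq k,\qquad\models\phi(a',b)\leftrightarrow\neg\phi(a,b).
\]
\end{thm}

\begin{proof}
Let $B$ be the tournament given by Fact \ref{fac:erdos}. Add distinct vertices $a_{1},\dots,a_{k}$ with $a_{i}\to b$ for all $i\leq k$ and $b\in B$. Orient the remaining edges and colour the flags arbitrarily, and embed the result in $G$.

Given $C$, choose $b\in B\setminus C$ with $b\to c$ for all $c\in C$, and let $H=\{a_{3},\dots,a_{k},b\}$. No element of $C$ has an edge towards $H$. So in the tournament on $Cba$, the flags with second component $H$ are exactly $(a_{1},H)$ and $(a_{2},H)$. Change the colour of $(a_{1},H)$ and of no other flag. Embed the resulting coloured tournament in $G$ over $Cb$, and let $a'$ be the image of $a$. By construction, $\phi(a',b)$ and $\phi(a,b)$ have opposite truth values.

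The altered flag involves $b$ and every $a_{i}$ with $i\neq2$. Hence the coloured tournament on $Ca$ is unchanged, and so is the one on $Cba_{\neq i}$ for each $i\neq2$. In $Cba_{\neq2}$, the only flag with second component $H$ is $(a_{1},H)$. There the change is a switching, and it leaves $E$ unchanged. Lemma \ref{lem:qe} now gives the required equalities of types.
\end{proof}

\begin{cor}
For every $k\geq2$, the theory $T_{k}$ is strongly $k$-distal, but $\phi$ has no $k$-strong honest definition in it. Thus $\NIP$ cannot be removed from Fact \ref{fac:tong}, nor replaced by supersimplicity and $\omega$-categoricity. Moreover, the bound $O(\log|B|)$ in Proposition \ref{prop:log} and Theorem \ref{thm:char}(3) cannot be improved to $o(\log|B|)$.
\end{cor}

\begin{proof}
Take $a$ and $B$ from Theorem \ref{thm:counter}. Whatever $\Delta$ is, a set $C\subseteq B$ which $\Delta$-decides $\phi(a,b)$ for all $b\in B$ has size greater than $n$, and $n=(1-o(1))\log|B|$. Now use Remark \ref{rem:shd}, Lemma \ref{lem:qe} and Proposition \ref{prop:sd}.
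\end{proof}

\subsection{Strong types}

When $k=2$, the two colour classes at $b$ are elements of $\acl^{\mathrm{eq}}(b)$, so the strong types of $a_{1}$ and $a_{2}$ over $b$ determine $\phi(a,b)$. One might therefore hope to recover Fact \ref{fac:tong} by admitting algebraic imaginaries as parameters. For $k\geq3$ this does not help.

\begin{prop}
Let $k\geq3$. The tuple $a'$ constructed in the proof of Theorem \ref{thm:counter} satisfies $\stp(a'/C)=\stp(a/C)$ and $\stp(a'_{\neq i}/Cb)=\stp(a_{\neq i}/Cb)$ for all $i\leq k$.
\end{prop}

\begin{proof}
We start with an observation about coloured types.

\begin{claim*}
Let $F$ be finite, and let $f,f'$ be finite tuples with no entries in $F$ and with the same coloured type over $F$. Then they have the same strong type over $F$ in $T_{k}$.
\end{claim*}

\begin{proof}
Passing through a third realization disjoint from both, we may assume that $f$ and $f'$ are disjoint. Form a coloured tournament on $F$ and disjoint tuples $(f_{j})_{j<\omega}$ by making $f_{j}f_{l}$ a copy of $ff'$ over $F$ whenever $j<l$, and giving one fixed colour to all flags that meet at least three of the $f_{j}$. It embeds in $\G$ with $F$ fixed, $f_{0}=f$ and $f_{1}=f'$. So $f,f'$ begin an $F$-indiscernible sequence.
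\end{proof}

The claim proves everything except the case $i=2$. For that case, let $a^{*}$ be disjoint from $a$ and realize the coloured type of $a$ over $Cb$. By the claim, $\stp(a^{*}/Cb)=\stp(a/Cb)$. In the coloured tournament on $Cbaa^{*}$, switch at $\{a_{3}^{*},\dots,a_{k}^{*},b\}$. Since $k\geq3$, this set is not contained in $Cba$, so the result embeds in $\G$ over $Cba$. Let $a''$ be the image of $a^{*}$. Switching preserves $E$, so $a''\equiv_{Cba}a^{*}$, and therefore $\stp(a''/Cb)=\stp(a/Cb)$.

Finally, $a''_{\neq2}$ and $a'_{\neq2}$ have the same coloured type over $Cb$: both arise from that of $a_{\neq2}$ by changing the colour of $(a_{1},H)$. One more application of the claim gives $\stp(a'_{\neq2}/Cb)=\stp(a_{\neq2}/Cb)$.
\end{proof}

We do not know whether a similar example exists for $k=2$.

\begin{problem}
Let $T$ be strongly $2$-distal and fix $\phi(x_{1},x_{2};y)$. Is there $N$ such that for any $a$ and finite $B$, some $C\subseteq B$ with $|C|\leq N$ satisfies
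\[
\stp(a/C)\cup\stp(a_{1}/Cb)\cup\stp(a_{2}/Cb)\vdash\phi(x,b)\leftrightarrow\phi(a,b)
\]
for all $b\in B$?
\end{problem}

\end{document}
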